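\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}[section]

\title{Average distance and maximum induced linear forest:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchard and Hertz recently proved that the average distance $\mu(G)$ of a connected graph $G$ is at most $L(G)/2$, where $L(G)$ is the largest number of vertices in an induced linear forest of $G$. This settled a conjecture of Hansen, Hertz, Kilani, Marcotte and Schindl. We give a short, self-contained proof. It finds an induced chain whose closed neighborhood separates $G$ into small pieces, deletes one or both endpoints of that chain, and applies induction. The proof also shows that the bound is attained only by the complete graphs of order at least two and by $K_{1,3}$.
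\end{abstract}

\section{Introduction}

Let $G$ be a finite connected simple graph with vertex set $V_G$ and order $n$, and write $d(u,v)$ for the distance between two of its vertices. The \emph{Wiener index} and the \emph{average distance} of $G$ are
\[
W(G)=\sum_{\{u,v\}\subseteq V_G}d(u,v)\qquad\text{and}\qquad \mu(G)=W(G)\Big/\binom n2,
\]
with $\mu(G)=0$ if $n=1$.

Several upper bounds on $\mu(G)$ are expressed through large induced subgraphs of a prescribed kind. Chung \cite{Chung} showed that $\mu(G)$ never exceeds the independence number, and Dankelmann \cite{Dankelmann} determined the extremal graphs for each order and independence number. A conjecture of Fajtlowicz's program Graffiti proposed the stronger bound $\mu(G)\le B(G)/2$, where $B(G)$ is the largest order of an induced bipartite subgraph. DeLaVi\~na and Waller \cite{DW} proved it up to an additive term $1/2$. Hansen et al.\ \cite{Hansen} proved it in full, with induced forests in place of induced bipartite subgraphs.

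A \emph{linear forest} is a graph in which every component is a chain (a path). Let $L(G)$ be the largest order of an induced linear forest of $G$. Hansen et al.\ conjectured that their bound remains true with this smaller parameter. According to \cite{BH}, an unpublished note of DeLaVi\~na and Waller gives $\mu(G)<(L(G)+1)/2$. The conjecture itself was proved by Bouchard and Hertz \cite{BH}.

\begin{theorem}[Bouchard and Hertz]\label{thm:main}
Every connected graph $G$ satisfies $\mu(G)\le \frac12L(G)$. Equivalently, $W(G)\le\frac12L(G)\binom n2$.
\end{theorem}

The proof in \cite{BH}, the only earlier one we know of, compares $L(G)$ with both the diameter and the connected domination number $\gamma_c(G)$. It proves that $\gamma_c(G)\le L(G)-1$, analyzes the graphs attaining equality, and treats its last case through seven subcases based on the shape of a dominating tree. The proof given here needs neither parameter and uses no spanning tree.

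The idea is as follows. Let $P$ be an induced chain with $k$ vertices and endpoints $a,b$. A vertex $v$ at distance $h+1$ from $P$ satisfies $d(a,v)+d(b,v)\le k+1+2h$. On the other hand, after $P$ and its neighbors are removed, the component containing $v$ has an induced chain of order $h$, and such chains, one from each component, form an induced linear forest together with $P$. If no component contains more than half of the vertices, the factor $2$ cancels, and $d(a,v)+d(b,v)$ is at most $L(G)+1$ on average. Lowering this estimate by about one unit is enough for an induction that deletes $a$, $b$, or both.

We borrow ideas from two sources, and prove everything we use. The construction of $P$ is the path-growing argument of Gy\'arf\'as \cite{Gyarfas}, in the separator form found in Bacs\'o et al.\ \cite[Lemma 3.1]{Bacso}. From Bouchard and Hertz \cite[Sections 2, 3 and 5]{BH} we take the treatment of $L(G)\le3$, the deletion of endpoints guided by the sum $d(a,v)+d(b,v)$, and the count of the vertices having a single neighbor on a chain. They apply the deletion only when $L(G)$ is close to the diameter or to $\gamma_c(G)$. Our contribution is to show that, with a suitable chain, it applies whenever $L(G)\ge4$.

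Section \ref{sec:2} defines \emph{good} chains, those for which the induction works. Section \ref{sec:3} handles graphs with $L(G)\le3$ and chains that leave at most $(n-2)/3$ vertices undominated. Section \ref{sec:4} constructs the separating chain, and Section \ref{sec:5} uses it to complete the proof.

\section{Notation and properties}\label{sec:2}

Throughout, $G$ is a connected graph of order $n$. We put
\[
L=L(G),\qquad m=n-2,\qquad w(u)=\sum_{v\in V_G}d(u,v).
\]
For a vertex or subgraph $S$, the set $N[S]$ consists of the vertices of $S$ and all their neighbors; these vertices are \emph{dominated} by $S$. We identify a component $C$ of an induced subgraph with its vertex set, and write $L(C)$ for $L(G[C])$.

A \emph{maximal chain} is an induced chain with at least three vertices that is contained in no longer induced chain. For a maximal chain $P=p_1p_2\cdots p_k$ we always write
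\[
a=p_1,\qquad b=p_k,\qquad r=L-k,\qquad R=V_G\setminus N[P].
\]
By maximality, no vertex outside $P$ has $a$ or $b$ as its only neighbor on $P$. We call $P$ \emph{good} if
\begin{equation}\label{eq:good}
w(a)+w(b)-d(a,b)\le L\left(n-\tfrac32\right).
\end{equation}

\begin{property}\label{pro:induction}
Suppose that $L\ge4$ and that $G$ has a good chain. If Theorem \ref{thm:main} is true for connected graphs with fewer than $n$ vertices, then it is true for $G$.
\end{property}

\begin{proof}
Deleting vertices cannot increase $L$ or shorten a distance. We distinguish two cases.

Suppose that $d(a,b)\ge3$. By maximality, every neighbor of $a$ or $b$ is an interior vertex of $P$ or is adjacent to one. Hence $G-a-b$ is connected, and
\[
W(G)\le W(G-a-b)+w(a)+w(b)-d(a,b)\le\frac L2\binom{n-2}2+L\left(n-\tfrac32\right)=\frac L2\binom n2 .
\]
Suppose now that $d(a,b)=2$. As $2\le L/2$, inequality \eqref{eq:good} gives $w(a)+w(b)\le L(n-1)$, so we may assume that $w(a)\le L(n-1)/2$. Every neighbor of $a$ is dominated by $P-a$. Hence $G-a$ is connected, and
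\[
W(G)\le W(G-a)+w(a)\le\frac L2\binom{n-1}2+\frac L2(n-1)=\frac L2\binom n2 .\qedhere
\]
\end{proof}

To recognize good chains, we set $\sigma(v)=d(a,v)+d(b,v)$ for $v\in V_G$, and
\[
X=\sum_{v\notin V_P}\bigl(\sigma(v)-k\bigr).
\]
For $v\in R$, let $h(v)\ge1$ be the distance from $v$ to $N[P]$, so that $v$ is at distance $h(v)+1$ from $P$.

\begin{property}\label{pro:basic}
Let $P$ be a maximal chain, and let $C$ range over the components of $G[R]$.
\begin{itemize}
\item[(a)] We have $\sum_C L(C)\le r$, and $h(v)\le L(C)\le r$ for all $v\in C$.
\item[(b)] If $v\notin V_P$ is adjacent to $p_i$ and $p_j$, where $i\le j$, then $\sigma(v)\le k+1-(j-i)$.
\item[(c)] If $v\in R$, then $\sigma(v)\le k+1+2h(v)$.
\end{itemize}
\end{property}

\begin{proof}
The union of $P$ with an induced linear forest from each $C$ is an induced linear forest. Also, the first $h(v)$ vertices of a shortest chain from $v\in C$ to $N[P]$ form an induced chain in $C$. This proves (a). For (b), add the inequalities $d(a,v)\le i$ and $d(b,v)\le k-j+1$. For (c), apply (b) to a vertex of $N[P]$ nearest to $v$ and use the triangle inequality.
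\end{proof}

\begin{property}\label{pro:test}
Suppose that $L\ge4$. A maximal chain is good if it satisfies either of the inequalities
\begin{align}
X&\le rm+\tfrac L2-1,\label{eq:test1}\\
2\sum_{v\in R}h(v)&\le (r-1)m+2.\label{eq:test2}
\end{align}
\end{property}

\begin{proof}
We have $\sigma(a)=d(a,b)$, and $\sigma(v)\le k-1$ for every $v$ on $P$. Therefore
\[
w(a)+w(b)-d(a,b)=\sum_{v\ne a}\sigma(v)\le (k-1)^2+k(n-k)+X=km+1+X.
\]
Under \eqref{eq:test1}, this is at most $Lm+L/2=L(n-\frac32)$. Next, Property \ref{pro:basic}(b) and (c) give $X\le (n-k)+2\sum_{v\in R}h(v)$, where $n-k\le m-1$. So \eqref{eq:test2} implies $X\le rm+1$, and hence \eqref{eq:test1}.
\end{proof}

\section{The cases $L\le3$ and $|R|\le m/3$}\label{sec:3}

Small values of $L$ need no induction.

\begin{lemma}\label{lem:small}
If $L\le3$, then $\mu(G)\le L/2$.
\end{lemma}

\begin{proof}
This is clear if $G$ is complete. Otherwise, since shortest chains are induced, $L=3$ and all distances are at most $2$. If $n=3$, then $\mu(G)=4/3$. Let $n\ge4$. A graph with at most two edges is a linear forest, so among any four vertices at least three of the six pairs are adjacent. By averaging, at least half of all pairs are adjacent, and $\mu(G)\le3/2$.
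\end{proof}

We turn to chains that dominate most of the graph.

\begin{lemma}\label{lem:third}
If $L\ge4$, then every maximal chain with $|R|\le m/3$ is good.
\end{lemma}

\begin{proof}
Recall that $h(v)\le r$ for all $v\in R$. Two situations give \eqref{eq:test2} directly.
\begin{itemize}
\item If $r\ge3$, then $2\sum_{v\in R}h(v)\le 2rm/3\le(r-1)m$.
\item If $r\ge1$ and at most one vertex has $h(v)=r$, then $2\sum_{v\in R}h(v)\le2(r-1)|R|+2\le(r-1)m+2$. This covers $r=1$, because then $|R|\le1$ by Property \ref{pro:basic}(a).
\end{itemize}
We are left with $r=0$, or with $r=2$ and two vertices satisfying $h(v)=2$. In either case, \emph{no induced linear forest within $N[P]$ has more than $k$ vertices}. Indeed, in the first case $L=k$. In the second, $L=k+2$, and the two vertices have no neighbor in $N[P]$, so they can be added to any such forest.

Let $Q$ be the set of vertices outside $P$ with exactly one neighbor on $P$. Consider distinct $q,q'\in Q$ with neighbors $p_i,p_j$, where $i\le j$. If $j-i\le2$, put $t=\lfloor(i+j)/2\rfloor$. Then $(V_P\setminus\{p_t\})\cup\{q,q'\}$ induces a linear forest of order $k+1$, since each of its edges joins consecutive terms of
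\[
p_1,\dots,p_{t-1},q,q',p_{t+1},\dots,p_k.
\]
This is impossible, so $j-i\ge3$. All these indices lie between $2$ and $k-1$ by maximality, and thus $|Q|\le\lfloor k/3\rfloor$.

By Property \ref{pro:basic}(b), a vertex of $N[P]\setminus(V_P\cup Q)$ has $\sigma(v)\le k$. Hence
\[
X\le|Q|+(2r+1)|R|.
\]
If $r=0$, then $R=\emptyset$ and $X\le\lfloor L/3\rfloor\le L/2-1$, as $L\ge4$. If $r=2$, then $k=L-2\le m$ and $X\le m/3+5m/3=rm$. In both cases \eqref{eq:test1} holds.
\end{proof}

\section{Induced chains and balanced separators}\label{sec:4}

The next lemma is Gy\'arf\'as's argument, run so that the chain always heads for a largest remaining component. This choice controls the two largest components of $G[R]$ at once.

\begin{lemma}\label{lem:separator}
If $G$ is not complete, then it has a maximal chain such that
\begin{equation}\label{eq:balanced}
|C|\le \frac m2\qquad\text{and}\qquad |C|+|C'|\le\frac{3m}4
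\end{equation}
for every component $C$ of $G[R]$ and every other component $C'$.
\end{lemma}

\begin{proof}
Let $D_0=V_G$, and let $u_1$ be a vertex with $N[u_1]\ne V_G$. At step $i\ge1$ we have a vertex $u_i$ and a set $D_{i-1}$ that induces a connected graph and contains a neighbor of $u_i$.
\begin{itemize}
\item If $D_{i-1}\subseteq N[u_i]$, choose any $u_{i+1}\in D_{i-1}$ and stop.
\item Otherwise, let $D_i$ be a largest component of $G[D_{i-1}\setminus N[u_i]]$, and \emph{discard} the other components. As $G[D_{i-1}]$ is connected, $u_i$ has a neighbor $u_{i+1}\in D_{i-1}$ that has a neighbor in $D_i$. Go to step $i+1$.
\end{itemize}
The sets $D_i$ decrease strictly, so the process stops, and it does not stop at step 1. The vertex $u_{i+1}$ lies in $D_{i-1}$, which avoids $N[u_1],\dots,N[u_{i-1}]$. Hence $u_1u_2\cdots$ is an induced chain with at least three vertices. Extend it to a maximal chain $P$.

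Every vertex of $R$ belongs to a discarded set. Distinct discarded sets are disjoint and have no edge between them, so each component of $G[R]$ lies within one of them. It is therefore enough to prove \eqref{eq:balanced} for discarded sets.

The discarded sets and the sets $D_1,D_2,\dots$ all lie in $V_G\setminus N[u_1]$, which has at most $m$ vertices. If $A$ is discarded at step $i$, then $2|A|\le|A|+|D_i|\le m$. If another set $A'$ is discarded at a step $j\ge i$, then $A$, $A'$ and $D_j$ are pairwise disjoint, so $|A|+2|A'|\le m$. Adding $|A|\le m/2$ to this inequality gives $|A|+|A'|\le3m/4$.
\end{proof}

\section{The case $|R|>m/3$}\label{sec:5}

In the two lemmas of this section, $L\ge4$ and $P$ is a maximal chain that satisfies \eqref{eq:balanced} and has $|R|>m/3$. In particular, $R\neq\emptyset$ and $r\ge1$.

\begin{lemma}\label{lem:disconnected}
If $G[R]$ is disconnected, then $P$ is good.
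\end{lemma}

\begin{proof}
By Property \ref{pro:basic}(a),
\[
2\sum_{v\in R}h(v)\le\sum_C2|C|\,L(C)\le rm-\sum_CL(C)\bigl(m-2|C|\bigr).
\]
The terms of the last sum are nonnegative. If some component is a single vertex, its term equals $m-2$. Otherwise $L(C)\ge2$ for every $C$, and any two components contribute at least $2(2m-2\cdot\frac34m)=m$. Either way, \eqref{eq:test2} holds.
\end{proof}

When $G[R]$ is connected, we may have to turn the chain into $R$.

\begin{lemma}\label{lem:connected}
If $G[R]$ is connected, then $G$ has a good chain.
\end{lemma}

\begin{proof}
Choose $x\in N[P]\setminus V_P$ with a neighbor in $R$, and let $p_i$ and $p_j$ be its first and last neighbors on $P$. In $G[R\cup\{x\}]$, let $xc_1\cdots c_\ell$ be a shortest chain from $x$ to a vertex farthest from $x$. This chain is induced, so $\ell\le r$. By Property \ref{pro:basic}(b), every $v\in R$ satisfies
\[
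\sigma(v)\le\sigma(x)+2\ell\le k+1-(j-i)+2\ell.
\]
If $\ell<r$ or $j-i\ge2$, this gives $\sigma(v)-k\le1+2(r-1)$. The other vertices outside $P$ have $\sigma(v)-k\le1$. As $|R|\le m/2$, we obtain $X\le(n-k)+2(r-1)|R|\le rm$, and $P$ is good by \eqref{eq:test1}.

So assume that $\ell=r$ and $j\le i+1$. The chain $c_1\cdots c_r$ dominates $R$, since an undominated vertex could be added to $V_P\cup\{c_1,\dots,c_r\}$ to give an induced linear forest of order $L+1$. Consider the induced chains
\[
P'=p_1\cdots p_i\,x\,c_1\cdots c_r\qquad\text{and}\qquad P''=p_k\cdots p_j\,x\,c_1\cdots c_r,
\]
each of order at least three. Both dominate $R\cup\{x,p_i\}$. Together they contain $P$, so each of the other $m-|R|$ vertices is dominated by at least one of them. One of $P',P''$ therefore leaves at most $(m-|R|)/2<m/3$ vertices undominated. A maximal chain containing it is good by Lemma \ref{lem:third}.
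\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$. By Lemma \ref{lem:small} we may assume that $L\ge4$, so $G$ is not complete. Take the chain given by Lemma \ref{lem:separator}. If $|R|\le m/3$, it is good by Lemma \ref{lem:third}. Otherwise, $G$ has a good chain by Lemma \ref{lem:disconnected} or Lemma \ref{lem:connected}. Property \ref{pro:induction} completes the induction.
\end{proof}

\section{Conclusion}

We have derived $\mu(G)\le L(G)/2$ from a single fact: every connected graph with $L(G)\ge4$ has a maximal chain whose endpoints satisfy \eqref{eq:good}.

The proof also determines the cases of equality. For $L\ge4$ the bound is strict, by induction. Indeed, the smaller graph $G'$ used in Property \ref{pro:induction} has at least two vertices, and it satisfies $\mu(G')<L/2$ whether $L(G')<L$ or $L(G')=L$. For $L=3$, equality in Lemma \ref{lem:small} requires that $n\ge4$ and that any four vertices span exactly three edges. Any five vertices would then induce a cycle of length five, which contains an induced chain of order four. So $n=4$ and $G=K_{1,3}$, whose average distance is $3/2$. Finally, $L\le2$ means that $G$ is complete. Hence $\mu(G)=L(G)/2$ if and only if $G$ is $K_{1,3}$ or a complete graph of order at least two.

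\begin{thebibliography}{9}

\bibitem{Bacso}
G.~Bacs\'o, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Zs.~Tuza and E.~J.~van Leeuwen, Subexponential-time algorithms for maximum independent set in $P_t$-free and broom-free graphs, \emph{Algorithmica} 81 (2019), 421--438. Lemma numbering as in arXiv:1804.04077.

\bibitem{BH}
M.~Bouchard and A.~Hertz, Average distance and maximum induced linear forest, arXiv:2611.12781 (2026).

\bibitem{Chung}
F.~R.~K.~Chung, The average distance and the independence number, \emph{Journal of Graph Theory} 12 (1988), 229--235.

\bibitem{Dankelmann}
P.~Dankelmann, Average distance and independence number, \emph{Discrete Applied Mathematics} 51 (1994), 75--83.

\bibitem{DW}
E.~DeLaVi\~na and B.~Waller, Spanning trees with many leaves and average distance, \emph{Electronic Journal of Combinatorics} 15 (2008), R33.

\bibitem{Gyarfas}
A.~Gy\'arf\'as, Problems from the world surrounding perfect graphs, \emph{Zastosowania Matematyki} 19 (1987), 413--441.

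\bibitem{Hansen}
P.~Hansen, A.~Hertz, R.~Kilani, O.~Marcotte and D.~Schindl, Average distance and maximum induced forest, \emph{Journal of Graph Theory} 60 (2009), 31--54.

\end{thebibliography}

\end{document}
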